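\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}

\title{Open circle maps: Convergent fractal expansions of the escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study escape from expanding circle maps through a small interval of size $h$.
For the doubling map with a hole at the fixed point, Dettmann found an expansion of the
escape rate with an $h^2\ln h$ term and fractal coefficients. We prove that such an expansion
exists for every analytic expanding circle map at every periodic or preperiodic point, that
its coefficients are log-periodic at all orders, and that it converges. The fractal $h^2$ term
is explicit, and for the doubling map its Fourier coefficients are given by the Riemann zeta
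function. For $C^2$ maps we also find the fastest possible escape up to $O(h^2)$, a zero--one law
for the correction at typical locations, and the Hausdorff dimension of the set of locations
where the correction is abnormally large.
\end{abstract}

\section{Introduction}
A dynamical system is opened by choosing a subset $H$ of phase space, the hole, and discarding
each orbit when it arrives there; see~\cite{APT} for a review. Let $\mu$ be an invariant
probability measure and $P(k)$ the measure of the set of points that avoid $H$ at times
$0,\ldots,k-1$. For strongly chaotic maps $P(k)$ decays exponentially, at the escape rate
\begin{equation}\label{e:def}
\gamma=-\lim_{k\to\infty}\frac1k\ln P(k).
\end{equation}
Our subject is the behaviour of $\gamma$ as the hole shrinks to a point $z$, so that
$h=\mu(H)\to0$.

The leading order is well understood. Refs.~\cite{KL,BY,FP} show that $\gamma=\theta h+o(h)$,
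where $\theta=1-\Lambda^{-1}$ if $z$ is periodic with multiplier $\Lambda$, and $\theta=1$
otherwise. Higher orders are delicate, because $\gamma$ is a devil's staircase as a function of
an endpoint of the hole~\cite{U86,DW}. Dettmann~\cite{D13} nevertheless expanded $\gamma$ to third
order for the doubling map with a hole at zero, by matching powers, and found coefficients built
from $\ln h$ and fractal functions. Convergence of the series was left open. For rational
locations he proposed, on numerical evidence,
\begin{equation}\label{e:conj}
\gamma=\theta h+\frac{\theta^2}{\ln2}h^2|\ln h|+O(h^2).
\end{equation}
He also argued heuristically that typical locations have a slightly larger correction, and proved
that $\gamma/h$ can approach $1$ arbitrarily slowly at very well approximable locations.

Later work on higher orders concerns Markov holes. Ref.~\cite{GDA} expands the escape rate for
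such holes in piecewise linear maps. Ref.~\cite{CKD} derives a formal expansion, with an
$h^2\ln h$ term, for cylinders in Markov shifts, and Ref.~\cite{DK} proves higher order
asymptotics in that setting and for its suspension flows. In these cases $e^\gamma$ is a root of
an explicit polynomial, and the fractal dependence on the hole size is not visible.

Here we treat nonlinear maps and holes that need not be Markov. Sec.~\ref{s:ex} collects earlier
results and tools. Sec.~\ref{s:frac} contains the main result, Theorem~\ref{t:main}: a convergent
expansion with log-periodic coefficients for any analytic expanding circle map at any
(pre-)periodic point. It also finds the Fourier series that was sought in~\cite{D13}.
Sec.~\ref{s:pos} allows arbitrary locations and $C^2$ maps, and determines the fastest hole and
the size of the correction at typical and at well approximable points. Sec.~\ref{s:Gauss} carries
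the expansion over to the Gauss map.

\section{Existing results and tools}\label{s:ex}
Following the terminology of Martens~\cite{M}, call an open arc $H$ {\em nice} if the orbits of
its endpoints never enter it. For the doubling map and $H=(0,h)$, take the non-terminating
expansion $h=\sum_kd_k2^{-k}$ and put $K_j=\sum_kd_kk^j2^{-k}$. If $H$ is nice, then
$\beta=2e^{-\gamma}$ satisfies
\begin{equation}\label{e:beta}
1=(\beta-1)^{-1}-\sum_{k\ge1}d_k\beta^{-k},
\end{equation}
and the main formula of Ref.~\cite{D13} is
\begin{equation}\label{e:D}
\gamma=\frac h2+\frac{2K_1h-3h^2}{8}+\frac{6K_1^2h+3K_2h^2-27K_1h^2+14h^3}{48}+O(h^4\ln^3h).
\end{equation}

Now let $T$ be an orientation preserving $C^2$ expanding map of $\mathbb R/\mathbb Z$; its lifts
are denoted by the same letter. It preserves a probability measure $\mu$ with a positive $C^1$
density, which is analytic if $T$ is~\cite{Kr}. We use $\mu([0,x])$ as the coordinate. This leaves
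$h$, $\gamma$ and all multipliers unchanged and makes $\mu$ Lebesgue measure. The transfer
operator $\mathcal Lg(x)=\sum_{Tx'=x}g(x')/T'(x')$ then fixes the constants, so
$T'\ge\lambda$ for some $\lambda>1$. We need two standard facts~\cite{Ba}. The first is bounded
distortion: the variation of $\ln(T^k)'$ on an interval $U$ is at most $C|T^kU|$. The second is
that, for some $\sigma<1$,
\begin{equation}\label{e:mix}
\Big\|\mathcal L^kg-\int g\Big\|_{BV}\le C\sigma^k\|g\|_{BV},
\end{equation}
where the norm is the supremum plus the variation. Throughout, $C$ and $c$ are positive constants
whose values may change, and $\asymp$ means equality up to such factors. For small arcs the limit
in Eq.~(\ref{e:def}) exists~\cite{KL}, and $e^\gamma$ is the radius of convergence of
$\sum_kP(k)u^k$.

Let $H_k$ be the set of points of $H$ whose first return time is $k$, and define
\[
G_kg=1_H\mathcal L^k(1_Hg),\qquad R_kg=1_H\mathcal L^k(1_{H_k}g),\qquad \Pi g=1_H\int_Hg .
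\]
The operator renewal equation~\cite{S} says that for $|u|<1$ the operators
$G(u)=\sum_{k\ge0}u^kG_k$ and $\Id-\sum_{k\ge1}u^kR_k$ are mutually inverse on $L^1(H)$. A related
identity was used for escape rates in Ref.~\cite{CKD}. Given $n\ge1$, we separate the pole of $G$:
\[
G(u)=A(u)+\frac{u^n}{1-u}\Pi,\qquad A(u)=\sum_{k<n}u^kG_k+\sum_{k\ge n}u^k(G_k-\Pi).
\]

\begin{lem}\label{l:ren}
Let $\mathcal B$ be a Banach space, continuously embedded in $L^1(H)$ and containing $1_H$, on which
the $G_k$ are bounded. Suppose that on an interval $(u_1,u_2)$ containing $1$ the series $A(u)$
converges in norm, $A(u)$ is invertible, and $a(u)=\int_HA(u)^{-1}1_H$ is positive. If
\begin{equation}\label{e:root}
u-1=u^na(u)
\end{equation}
has a root in $(1,u_2)$, then the smallest such root is $e^\gamma$.
\end{lem}

{\em Proof:} By invariance of the measure, $P(k)-P(k+1)=h-\sum_{j\le k}|H_j|$. For $u<1$ close to
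$1$ we have $G(u)A(u)^{-1}1_H=(1+u^na(u)/(1-u))1_H$. Hence
\[
\sum_{k\ge0}\big(P(k)-P(k+1)\big)u^k=\frac1{1-u}\int_HG(u)^{-1}1_H=\frac{a(u)}{1-u+u^na(u)} .
\]
The series has non-negative coefficients, and its radius of convergence is $e^\gamma$ because
$P(k)\to0$. By Pringsheim's theorem this radius is a singular point. The right side is real analytic
up to the first root of Eq.~(\ref{e:root}), and has a pole there. \qed

\medskip
The plateaus of the escape rate~\cite{U86,DW} allow a reduction to nice holes. We need this in a
quantitative form.

\begin{lem}\label{l:plat}
Let $z$ be periodic or preperiodic and $H=(z,b)$ small. Suppose that the orbit of $b$ first enters
$H$ at time $\tau$. Then there is a nice hole $H_+=(z,b_+)$ with the same escape rate, such that
$0<b_+-b\le Ch/(T^\tau)'(b)$ and no point of $[b,b_+)$ is mapped to $z$ within $\tau$ steps.
\end{lem}

{\em Proof:} Let $f$ be the lift of $T^\tau$ with $f(b)\in H$, and $b_+$ its fixed point. Then
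$b_+>b$ and $f$ maps $[b,b_+)$ into $H_+$. From $\lambda(b_+-b)\le b_+-f(b)\le h+b_+-b$ we get
$|H_+|\le Ch$, and bounded distortion gives the bound on $b_+-b$. The orbit of $z$ is finite, so it
avoids $(z,b_+]$. Therefore no point of $[b,b_+]$ reaches $z$ within $\tau$ steps.

Suppose that $f_k(b_+)\in H_+$ for a lift $f_k$ of $T^k$ with $0<k<\tau$. Then $f_k(b)>z$ by the
last statement, and $f_k(b)<b$ because $f_k(x)-x$ is increasing. This contradicts the choice of
$\tau$, so $H_+$ is nice.

Let $U$ be the set of points of $H_+$ that avoid $H$ for $j$ steps. The sets $U,fU,\ldots$ stay in
$[b,b_+)$ during these steps, so $|U|\le|H_+|\lambda^{\tau-j}$. Since $H_+$ is nice, the set of
points first entering it at time $i$ is a union of intervals that $T^i$ maps onto $H_+$. Bounded
distortion now gives
\[
P_{H_+}(k)\le P_H(k)\le P_{H_+}(k)+C\sum_{i<k}P_{H_+}(i)\lambda^{\tau+i-k}.
\]
For small holes $\gamma(H_+)<\ln\lambda$, so the two rates agree. \qed

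\section{Small hole asymptotics}\label{s:frac}
In this section $T$ is analytic and $z$ is periodic or preperiodic. Let $n_0\ge0$ be least such that
$z_*=T^{n_0}z$ is periodic, and let $p$ be the least period of $z_*$. Put
\[
\Lambda=(T^p)'(z_*),\qquad\chi=\frac{\ln\Lambda}p,\qquad
\omega=\begin{cases}\Lambda^{-1}&n_0=0\\0&n_0>0\end{cases},\qquad\theta=1-\omega .
\]
Koenigs' linearisation theorem gives a local analytic coordinate $\phi$, with $\phi(0)=z$ and
$\phi'(0)=1$, such that $\kappa=T^{n_0}\circ\phi$ satisfies $T^p\kappa(t)=\kappa(\Lambda t)$. We
take the hole to be
\[
H=(z,b),\qquad b=\phi(\eps),\qquad\mbox{so that}\quad h=\eps+O(\eps^2).
\]
The role of $K_1$ will be played by
\begin{equation}\label{e:K}
\mathcal K(\eps)=\sum_{k\ge0}\Bigg(\eps-\sum_{0<t<\eps,\ T^k\phi(t)=z}\frac1{(T^k\circ\phi)'(t)}\Bigg),
\end{equation}
which measures how evenly the preimages of $z$ are distributed in the hole.

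\begin{thm}\label{t:main}
There are constants $C$ and $\eta<1$, and functions $\Phi_{mj}$ of period $\ln\Lambda$ with
$|\Phi_{mj}|\le C^m$, such that for all small $\eps>0$
\begin{equation}\label{e:main}
\gamma=\sum_{m=1}^\infty\sum_{j=0}^{m-1}\Phi_{mj}(\ln\eps)\,\eps^m|\ln\eps|^j+\mathcal E ,
\end{equation}
and the series converges absolutely. If $H$ is nice then $\mathcal E=0$. Otherwise
$|\mathcal E|\le C\eps^2\eta^{\tau-|\ln\eps|/\chi}=O(\eps^2)$, where $\tau$ is the time at which
$b$ first enters $H$. The leading logarithm at each order has the constant coefficient
\begin{equation}\label{e:top}
\Phi_{m,m-1}=\frac{m^{m-1}}{m!}\,\frac{\theta^m}{\chi^{m-1}},
\end{equation}
and the terms with $m\le2$ add up to
\begin{equation}\label{e:second}
\theta\eps+\theta^2\eps\,\mathcal K(\eps)
+\Big(\frac{1-\omega^2}2\phi''(0)-\frac{\theta^2}2-p\omega\theta\Big)\eps^2 .
\end{equation}
\end{thm}

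The iterates $\mathcal L^k1_H$ have more and more widely scattered jumps, but for a nice hole none
of them falls inside $H$. This lets us work with holomorphic functions on the hole, given the
following complex version of Eq.~(\ref{e:mix}). If $T^kx=z$, let $\psi_x$ be the inverse branch of
$T^k$ taking $z$ to $x$. By analyticity and bounded distortion, all these branches extend to a fixed
complex disc about $z$, on which $|\psi_x'|\le2\psi_x'(z)\le2$.

\begin{lem}\label{l:green}
For each small $\rho>0$ there are $C$ and $\sigma_1<1$ with the following property. Let $I$ be an
arc of length less than $1/2$, closed on the left and open on the right. Let $f$ be holomorphic with
$|f|\le1$ on the complex $3\rho$-neighbourhood of $I$, and put
\[
E_kf(w)=\sum_{x\in I,\ T^kx=z}f(\psi_x(w))\,\psi_x'(w).
\]
Then $|E_kf(w)-\int_If|\le C\sigma_1^k$ for $|w-z|\le\rho/2$ and all $k\ge0$.
\end{lem}

{\em Proof:} Since $\mathcal L^k1=1$, we have $|E_kf|\le2$ on the disc $|w-z|<\rho$. Let $I'$ be the
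convex hull of the arcs $\psi_x((z,z+\rho))$ that occur in the sum. For real $w\in(z,z+\rho)$ we have
$E_kf(w)=\mathcal L^k(1_{I'}f)(w)$. The symmetric difference of $I$ and $I'$ has length
$O(\lambda^{-k})$, and $\|1_{I'}f\|_{BV}\le C$ by Cauchy's estimate. So Eq.~(\ref{e:mix}) gives
$E_kf-\int_If=O(\sigma^k+\lambda^{-k})$ on this radius of the disc. Seen from any point with
$|w-z|\le\rho/2$, the radius has harmonic measure bounded below in the slit disc. The two constants
theorem completes the proof. \qed

\medskip
{\em Proof of Theorem~\ref{t:main}:}

{\em Step 1: Rescaling.} Write $\eps=\Lambda^{-J}y$ with $y_0/\Lambda<y\le y_0$, and put
$n=n_0+pJ$. Then $T^n\phi(\eps t)=\kappa(yt)$, so $T^n$ maps $[z,b)$ onto $I=\kappa([0,y))$. We
choose the constant $y_0$ so small that $\kappa$ is univalent on $|t|<5y_0$ and the following holds
for small $\eps$. For $0<k<n$ the arc $T^k[z,b]$ is disjoint from $[z,b]$, unless $n_0=0$ and $p$
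divides $k$, in which case it is $\phi([0,\Lambda^{k/p}\eps])$. We make this choice, and all
estimates below, uniformly over the larger range $y_0/\Lambda\le y\le2y_0$. Fix $\rho$ so that the
$3\rho$-neighbourhood of $I$ lies in $\kappa(\{|t|<3y/2\})$.

Let $\mathcal B$ be the space of bounded holomorphic functions on $|t|<2$. We identify
$g\in\mathcal B$ with the function $\hat g$ on $H$ defined by
$\hat g(\phi(\eps t))\phi'(\eps t)=g(t)$. Then $1_H$ corresponds to $e_\eps(t)=\phi'(\eps t)$, and
$\int_H\hat g=\eps\langle g\rangle$, where $\langle g\rangle=\int_0^1g$. By the chain rule,
\[
\mathcal L^n(1_H\hat g)=\eps\,1_IV_yg,\qquad\mbox{where}\quad
V_yg(\kappa(yt))=\frac{g(t)}{y\kappa'(yt)},\qquad\int_IV_yg=\langle g\rangle .
\]

{\em Step 2: The operator $A(u)$.} Suppose that $H$ is nice. If $T^kx=z$, the open arc $\psi_x(H)$
contains no endpoint of $H$. So it lies in $H$ when $x\in[z,b)$, and is disjoint from $H$ otherwise.
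It follows that for $k\ge0$
\[
(G_{n+k}-\Pi)g(t)=\eps\,\phi'(\eps t)\big[E_kV_yg(\phi(\eps t))-\langle g\rangle\big].
\]
Let $Wg(t)=\omega g(t/\Lambda)$ and $Q(u)=(\Id-u^pW)^{-1}$. If $n_0>0$, then $W=0$ and
$\sum_{k<n}u^kG_k=\Id=Q(u)$. If $n_0=0$, this sum is
$\sum_{i<J}(u^pW)^i=Q(u)-u^nW^JQ(u)$, and $W^Jg(t)=(\eps/y)g(\eps t/y)$. In both cases
\begin{equation}\label{e:A}
A(u)=Q(u)+v\,M_y(u,\eps),\qquad v=\eps u^n,
\end{equation}
where
\begin{equation}\label{e:M}
M_y(u,\eps)g(t)=\phi'(\eps t)\sum_{k\ge0}u^k\big[E_kV_yg(\phi(\eps t))-\langle g\rangle\big]
-\frac{1_{\{n_0=0\}}}y\,(Q(u)g)\Big(\frac{\eps t}y\Big).
\end{equation}
Eq.~(\ref{e:M}) makes sense whether or not $H$ is nice, and with $y$, $u$ and $\eps$ as independent
variables. By Lemma~\ref{l:green}, $M_y$ is a holomorphic family of operators on $\mathcal B$ for
$(u,\eps)$ in a fixed complex neighbourhood of $(1,0)$, bounded uniformly in $y$. The large integer
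$n$ now appears only through $v$.

{\em Step 3: Solving for $\gamma$.} Since $Q(u)^{-1}=\Id-u^pW$, the function
\[
\hat a(u,v,\eps;y)=\big\langle(Q(u)+vM_y(u,\eps))^{-1}e_\eps\big\rangle
\]
is holomorphic and bounded on a fixed polydisc about $(1,0,0)$, uniformly in $y$, and it equals
$\theta$ at the centre. We have $a(u)=\eps\hat a$. Put $u=e^{\eps X}$ and $\xi=n\eps$. Then
Eq.~(\ref{e:root}) becomes
\begin{equation}\label{e:X}
X=\frac{\eps X}{e^{\eps X}-1}\,e^{\xi X}\,\hat a\big(e^{\eps X},\eps e^{\xi X},\eps;y\big).
\end{equation}
For small complex $\eps$ and $\xi$ the right side is $\theta+O(|\eps|+|\xi|)$ on $|X|\le3$. It is
therefore a contraction of the disc $|X|\le2$. Its fixed point $X(\eps,\xi;y)$ is holomorphic on a
bidisc independent of $y$, and is positive for real arguments. As $n\eps\to0$, Lemma~\ref{l:ren}
applies on $(e^{-2\eps},e^{2\eps})$ and gives, for nice holes,
\begin{equation}\label{e:exact}
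\gamma=\eps X(\eps,n\eps;y).
\end{equation}
Now $n=|\ln\eps|/\chi+\nu(y)$, where $\nu(y)=n_0+(\ln y)/\chi$ is bounded. Define $\Phi_{mj}$ to be
the coefficient of $\eps^{m-1-j}\xi^j$ in $X(\eps,\xi/\chi+\eps\nu(y);y)$. It depends only on $y$,
that is, on $\ln\eps$ modulo $\ln\Lambda$, and Cauchy's estimates bound it by $C^m$. Thus the series
in Eq.~(\ref{e:main}) converges absolutely to the right side of Eq.~(\ref{e:exact}).

{\em Step 4: The coefficients.} At $\eps=0$, Eq.~(\ref{e:X}) reads $X=\theta e^{\xi X}$. Lagrange
inversion gives Eq.~(\ref{e:top}). Next, $M_y(1,0)1$ is a constant function, say $M_0(y)$. Using
$W1=\omega$ and $Wt=\omega^2t$, we find at $(1,0,0)$ that
\[
\partial_u\hat a=-p\omega,\qquad\partial_v\hat a=-\theta^2M_0,\qquad
\partial_\eps\hat a=\tfrac12(1-\omega^2)\phi''(0).
\]
Expanding Eq.~(\ref{e:X}) to first order in $\eps$ and $\xi$ gives Eq.~(\ref{e:second}), with
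$\eps(n-M_0)$ in place of $\mathcal K$. These two quantities are equal. Indeed, each term with $k<n$
in Eq.~(\ref{e:K}) equals $\eps$. Also $\eps E_kV_y1(z)$ is the inner sum of Eq.~(\ref{e:K}) at index
$n+k$, with the point $t=0$ admitted. That point contributes only when $n_0=0$, and then its total is
$\Lambda^{-J}/\theta=\eps/(y\theta)$, which cancels the last term of Eq.~(\ref{e:M}).

{\em Step 5: Holes that are not nice.} Step 1 shows that $\tau\ge n$, so
$(T^\tau)'(b)\ge c\lambda^{\tau-n}/\eps$. Take $b_+=\phi(\eps_+)$ from Lemma~\ref{l:plat}, and put
$y_+=\Lambda^J\eps_+$. Then
\[
\eps_+-\eps\le C\eps^2\lambda^{n-\tau},\qquad y_+-y\le C\eps\lambda^{n-\tau},\qquad
\gamma=\eps_+X(\eps_+,n\eps_+;y_+).
\]
For $k\le\tau-n$ the sums $E_k$ for $y$ and $y_+$ run over the same points, by Lemma~\ref{l:plat}.
The corresponding terms of Eq.~(\ref{e:M}) thus differ by $O(|u|^k(y_+-y))\|g\|$, by Cauchy's
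estimate for $g$, and the last term is Lipschitz in $y$. The terms with $k>\tau-n$ are
$O(|u|^k\sigma_1^k)\|g\|$. Restricting $u$ to a small enough neighbourhood of $1$, we obtain
$\|M_{y_+}-M_y\|\le C\eta^{\tau-n}$ for some $\eta\in(\lambda^{-1},1)$. In Eq.~(\ref{e:X}) the
operator $M_y$ is multiplied by $v=O(\eps)$, so replacing $y_+$ by $y$ moves the fixed point by
$O(\eps\eta^{\tau-n})$. Replacing $\eps_+$ by $\eps$ changes $\eps X$ by $O(\eps_+-\eps)$. Hence
$\mathcal E=O(\eps^2\eta^{\tau-n})$. \qed

\medskip
Remarks: Step 4 shows that $\mathcal K(\eps/\Lambda)=(\mathcal K(\eps)+p\eps)/\Lambda$, which extends
the self-affinity of $K_1$. The function $\mathcal K$ jumps downwards whenever $\phi(\eps)$ crosses a
preimage of $z$, so its discontinuities are dense for every map. This is why the expansion variable is
$\eps$, and not $h$.

For almost every fixed $y$, the Borel--Cantelli lemma gives $\dist(T^k\kappa(y),z)\ge ck^{-2}$ for
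$k\ge1$. Along $\eps=\Lambda^{-J}y$ we then have $\tau-n\ge c\eps^{-1/2}$, so $\mathcal E$ is smaller
than every power of $\eps$. This proves the almost everywhere validity of the expansion that was
expected in Ref.~\cite{D13}.

\paragraph{The doubling map}
For $z=0$ we have $\eps=h$ and $\mathcal K=K_1$, and Eq.~(\ref{e:second}) gives the first two terms of
Eq.~(\ref{e:D}). Here every term has a closed form. Eq.~(\ref{e:beta}) can be written as
$\gamma=S(\gamma)$, where
\[
S(x)=\frac{x(2-e^x)}{2(e^x-1)}\sum_{j\ge0}\frac{K_jx^j}{j!}.
\]
On the circle $|x|=h$ we have $|S(x)|\le(\frac12+o(1))h<|x|$. So for small nice holes Lagrange's
theorem gives the convergent series
\[
\gamma=\sum_{m\ge1}\frac1{m!}\,\frac{d^{m-1}}{dx^{m-1}}S(x)^m\Big|_{x=0},
\]
whose first three terms are those of Eq.~(\ref{e:D}).

Write $K_1(h)=h(\log_2(1/h)+\Psi(h))$, so that $\Psi(h/2)=\Psi(h)$. Ref.~\cite{D13} found no simple
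form for the Fourier series $\sum_l\Psi_lh^{2\pi il/\ln2}$ of $\Psi$. With $s_l=1+2\pi il/\ln2$ and
Euler's constant $\gamma_E$, the coefficients are
\begin{equation}\label{e:zeta}
\Psi_0=\frac12+\frac{1-\gamma_E}{\ln2},\qquad\Psi_l=-\frac{\zeta(s_l)}{s_l\ln2}\quad(l\ne0),
\end{equation}
much as in Delange's formula for digit sums~\cite{De}. To see this, note that
$K_1(x)=\sum_{k\ge0}2^{-k}\{2^kx\}$ almost everywhere, and use this sum to define $K_1$ for all
$x>0$. For $0<\mathrm{Re}\,s<1$ we have $\int_0^\infty\{x\}x^{-s-1}dx=-\zeta(s)/s$. Computing the
Mellin transform of $K_1$ in two ways gives
\[
\frac{-\zeta(s)}{s(1-2^{s-1})}=\frac1{(1-s)^2\ln2}+\frac{\int_{1/2}^1\Psi(x)x^{-s}dx}{1-2^{s-1}}
+\int_1^\infty K_1(x)x^{-s-1}dx .
\]
The last integral is holomorphic for $\mathrm{Re}\,s>0$. Multiplying by $1-2^{s-1}$ and letting
$s\to s_l$ yields Eq.~(\ref{e:zeta}). Since $\zeta$ has no zeros on $\mathrm{Re}\,s=1$, every Fourier
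mode is present.

\section{Dependence on hole position}\label{s:pos}
In this section $T$ need only be $C^2$, and $H=(z,z+h)$ with $z$ arbitrary. Let $\ell_k=|T^kH|$,
measured on the lift, so that $\ell_{k+1}\ge\lambda\ell_k$. Let $n$ be the first time at which
$\ell_n\ge1/4$. Then $(T^n)'\asymp1/h$ on $H$, and $n=O(|\ln h|)$. Put
\[
r=\sum_{k<n}|H_k|,\qquad q=h-r .
\]
The ratio $q/h$ is a finite size extremal index, of the kind used in Ref.~\cite{FFT}.

\paragraph{An estimate for all locations}
The results below rest on the following estimate.

\begin{thm}\label{t:unif}
Uniformly in $z$, we have $\gamma=q+nq^2+O(h^2)$ as $h\to0$.
\end{thm}

Call $k\in[1,n)$ a return time if $T^kH$ meets $H$, and a first return time if $H_k\ne\emptyset$. If
there are return times, $p$ now denotes the smallest. For a return time $k$, let $f_k$ be the lift of
$T^k$ for which $f_kH$ meets $H$. Part (iii) of the next lemma is an analogue for intervals of the
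Fine--Wilf theorem on periods of words~\cite{FW}.

\begin{lem}\label{l:short}
(i) For $k<n$ the set $H_k$ is an interval, possibly empty. (ii) $\ell_p\ell_{n-p}\ge ch$.
(iii) Every first return time $j\ne p$ satisfies $\ell_p\ell_j\ge ch$.
\end{lem}

{\em Proof:} (i) The sets $I_k=H\cap T^{-k}H$ are open intervals for $k<n$. Suppose that $i<k$ and
that $I_i\neq\emptyset$ has its closure inside $I_k$. Then $T^iI_i=H$, so $T^kI_i$ has length
$\ell_{k-i}>h$, which is impossible. Hence each $I_k\setminus I_i$ is an interval, and so is their
intersection $H_k$.

(ii) The interval $H\cup f_pH$ has an image of bounded length under $T^{n-p}$. Bounded distortion
gives $\ell_{n-p}/h\asymp\ell_n/\ell_p$.

(iii) Suppose that $\ell_p\ell_j/h$ is smaller than a suitable constant, and take $x\in H_j$. We have
$|f_p(x)-x|\le2\ell_p$ and $|f_j(x)-x|\le2\ell_j$, while $f_p'(x)\asymp\ell_p/h$ and
$f_j'(x)\asymp\ell_j/h$. By bounded distortion, both $f_pf_j(x)$ and $f_jf_p(x)$ lie within
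$C\ell_p\ell_j/h<1/2$ of $x$. Two lifts of $T^{p+j}$ differ by an integer, so $f_p$ and $f_j$ commute
and share their unique fixed point. The map $f_jf_p^{-1}$ is a lift of $T^{j-p}$ fixing the same
point. All three maps are increasing and expanding, so $f_p(x)$ lies between $x$ and $f_j(x)$. Thus
$f_p(x)\in H$, contradicting $x\in H_j$. \qed

\medskip
{\em Proof of Theorem~\ref{t:unif}:} We apply Lemma~\ref{l:ren} with $\mathcal B=BV(H)$ and
$|u-1|\le3h$, so that $u^{2n}$ is bounded. For $1\le k<n$, bounded distortion and
Lemma~\ref{l:short}(i) give $\|G_k\|,\|R_k\|\le Ch/\ell_k$. These operators vanish unless $k$ is a
return time or a first return time, respectively. Also
$\|\mathcal L^{n-1}(1_Hg)\|_{BV}\le Ch\|g\|$, so Eq.~(\ref{e:mix}) shows that
$A(u)=A_0(u)+O(h)$, where $A_0(u)=\sum_{k<n}u^kG_k$.

Let $B(u)=\Id-\sum_{j<n}u^jR_j$, which is uniformly bounded. By the renewal equation, $BA_0$ and
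$A_0B$ differ from $\Id$ only by products of $R_j$ and $G_k$ with $j,k<n$ and $j+k\ge n$. Since the
$\ell_k$ grow geometrically, the products with $j=p$ have total norm at most
$Ch^2/(\ell_p\ell_{n-p})$. The others have total norm at most $Ch^2/(\ell_{j_1}\ell_p)$, where $j_1$
is the next first return time. Both bounds are $O(h)$ by Lemma~\ref{l:short}. Therefore $A$ is
invertible and $A^{-1}=B+O(h)$. Using $|H_k|\le h\lambda^{-k}$, we get
\[
a(u)=h-\sum_{k<n}u^k|H_k|+O(h^2)=q+O(h^2).
\]
This is positive. Indeed $|H_p|\le h/\lambda$, while the other first return times have
$\ell_j^2\ge ch$ and so contribute $O(h^{3/2})$ to $r$.

Eq.~(\ref{e:root}) now reads $u-1=u^n(q+O(h^2))$, and it has a root in $(1,1+2h)$. At any such root
$u^n=1+n(u-1)+O(n^2h^2)$, which gives $u-1=q+nq^2+O(h^2)$. Finally $\gamma=u-1+O(h^2)$. \qed

\medskip
We will use the theorem in the form
\begin{equation}\label{e:dev}
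\gamma-h=nh^2-(1+o(1))\,r+O(h^2),
\end{equation}
together with two bounds on $r$. For a pair $(k,x)$ with $T^kx=x$, write $\Lambda_k(x)=(T^k)'(x)$.

Suppose first that there is a return time. Then $r\le Ch^2/\ell_p$ and $\dist(T^pz,z)\le2\ell_p$.
The fixed point $x_0$ of $f_p$ lies within $Ch$ of $z$, since $f_p$ is expanding and moves some point
of $H$ by less than $h$. Bounded distortion gives $\Lambda_p(x_0)\asymp\ell_p/h$. Thus
\begin{equation}\label{e:up}
r\le\frac{Ch^2}{\dist(T^pz,z)},\qquad r\le\frac{Ch}{\Lambda_p(x_0)},\qquad|x_0-z|\le Ch .
\end{equation}
In the other direction,
\begin{equation}\label{e:low}
r\ge\frac{ch}{\Lambda_k(x)}-Ch^2\qquad\mbox{whenever }T^kx=x\in H .
\end{equation}
For $k<n$ this holds because the inverse branch fixing $x$ maps $H$ into itself. For $k\ge n$ it
holds because $\Lambda_k(x)\ge c/h$.

\paragraph{(Pre-)periodic locations}
If $z$ is periodic and $h$ is small, $p$ is its period and $|H_p|=h/\Lambda+O(h^2)$. By
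Lemma~\ref{l:short}(iii) the other first return times contribute $O(h^2)$ to $r$. If $z$ is strictly
preperiodic, $r=O(h^2)$ by Eq.~(\ref{e:up}). In both cases $n=|\ln h|/\chi+O(1)$. So
Eq.~(\ref{e:conj}) holds for every $C^2$ map, with the Lyapunov exponent $\chi$ in place of $\ln2$.

\paragraph{The fastest hole}
Refs.~\cite{BY,BCL} ask which hole gives the fastest escape, and answer this among cylinders for
Bernoulli systems. For a nonlinear map all aperiodic locations tie at first order, and the tie is
broken by ergodic optimisation. Let $\chi_{\min}$ be the minimum of $\int\ln T'\,d\nu$ over all
invariant probability measures $\nu$.

\begin{thm}\label{t:max}
As $h\to0$,
\[
\sup_z\gamma\big((z,z+h)\big)=h+\frac{h^2|\ln h|}{\chi_{\min}}+O(h^2),
\]
and there is a single location $z$ that attains this for all small $h$, up to $O(h^2)$.
\end{thm}

{\em Proof:} By Ma\~n\'e's lemma~\cite{CLT} there is a continuous $V$ such that
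$\ln T'-\chi_{\min}\ge V\circ T-V$, with equality on the support $Y$ of a minimising measure. Hence
$(T^k)'\ge ce^{k\chi_{\min}}$ everywhere, and $(T^k)'\asymp e^{k\chi_{\min}}$ on $Y$. The first
bound gives $n\le|\ln h|/\chi_{\min}+C$, and the upper estimate follows from Eq.~(\ref{e:dev}).

If $Y$ is not the whole circle, choose $z\notin Y$ with an iterate in $Y$; this is possible because
the preimages of any point are dense. Otherwise choose any strictly preperiodic $z$. In both cases
the points $T^kz$, $k\ge1$, stay a positive distance from $z$, so $r=O(h^2)$ by Eq.~(\ref{e:up}).
Also $n=|\ln h|/\chi_{\min}+O(1)$, so Eq.~(\ref{e:dev}) gives the lower estimate. \qed

\paragraph{Typical and well approximable locations}
The next result makes the heuristic of Ref.~\cite{D13} for typical locations into a sharp criterion.
It also measures the size of the set of well approximable locations.

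\begin{thm}\label{t:metric}
(a) Let $g:(0,\infty)\to(0,\infty)$ be non-decreasing. For almost every $z$,
\begin{align*}
\lim_{h\to0}\frac{\gamma-h}{h^2g(|\ln h|)}&=0&&\mbox{if }\ \sum_k1/g(k)<\infty,\\
\liminf_{h\to0}\frac{\gamma-h}{h^2g(|\ln h|)}&=-\infty&&\mbox{if }\ \sum_k1/g(k)=\infty .
\end{align*}
(b) For $0<\alpha<1$, the set of aperiodic $z$ for which $\gamma-h$ is not $O(h^{1+\alpha})$ has
Hausdorff dimension $\alpha$.
\end{thm}

{\em Proof:} By bounded distortion, the gaps on either side of a fixed point $x$ of $T^k$ up to the
neighbouring fixed points have length $\asymp1/\Lambda_k(x)$. Hence
\begin{equation}\label{e:sum}
\sum_{T^kx=x}1/\Lambda_k(x)\le C .
\end{equation}
Similarly, if $\dist(T^kz,z)<\delta\le1/2$, then $z$ lies within $C\delta/\Lambda_k(x)$ of some such
$x$. So if $\sum\delta_k<\infty$, almost every $z$ has $\dist(T^kz,z)<\delta_k$ only finitely often.

If $\sum\delta_k=\infty$, almost every $z$ has $\dist(T^kz,z)<\delta_k$ infinitely often. This is the
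theorem of Baker and Farmer~\cite{BF} for conformal iterated function systems with the open set
condition, applied to the inverse branches of $T$. Cassels' lemma~\cite{BV08} says that the measure of
a limsup of intervals with lengths tending to zero is unchanged if each is replaced by a subset of at
least a fixed proportion of its measure. Hence, if $0\le\delta_k\le1/2$ and $\sum\delta_k=\infty$,
almost every $z$ satisfies
\begin{equation}\label{e:left}
x-\delta_k/\Lambda_k(x)<z<x\qquad\mbox{for infinitely many pairs }(k,x).
\end{equation}

(a) Fix a constant $K\ge2+\ln\max T'$ such that $n\le K|\ln h|$. In the convergent case monotonicity
gives $t=o(g(t))$, so the term $nh^2$ in Eq.~(\ref{e:dev}) is negligible. Also
$\sum_k1/g(k/K)<\infty$, so $g(k/K)\dist(T^kz,z)\to\infty$ for almost every $z$. For aperiodic $z$ we
have $p\to\infty$ as $h\to0$, while $p\le K|\ln h|$. Eq.~(\ref{e:up}) then gives
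$r=o(h^2g(|\ln h|))$.

In the divergent case we may replace $g(t)$ by $\max(g(t),t)$, since the sum still diverges by Cauchy
condensation. Choose $\delta_k=o(1/g(Kk))$ with $\delta_k\le1/2$ and $\sum\delta_k=\infty$. Set to
zero those $\delta_k$ that are less than $k^{-2}$, which preserves divergence. For each pair in
Eq.~(\ref{e:left}), take $h=\delta_k/\Lambda_k(x)$. Then $x\in H$ and $|\ln h|\le Kk$, so
Eqs.~(\ref{e:dev}) and~(\ref{e:low}) give
\[
\frac{\gamma-h}{h^2g(|\ln h|)}\le C-\frac c{\delta_k\,g(Kk)}\longrightarrow-\infty .
\]

(b) If $z$ is in the set, then $r\ge h^{1+\alpha}$ along a sequence $h\to0$. By Eq.~(\ref{e:up}),
$|z-x|\le C\Lambda_k(x)^{-1/\alpha}$ for infinitely many pairs $(k,x)$. Eq.~(\ref{e:sum}) and
$\Lambda_k\ge\lambda^k$ show that $\sum_{k,x}\Lambda_k(x)^{-s}<\infty$ for all $s>1$. So the dimension
is at most $\alpha$.

Conversely, let $0<\alpha'<\alpha$ and consider the intervals $(x-\Lambda_k(x)^{-1/\alpha'},x)$.
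Raising their radii to the power $\alpha'$, with centres fixed, gives intervals containing
$(x-1/(2\Lambda_k(x)),x)$. By Eq.~(\ref{e:left}) these enlarged intervals have a limsup of full
measure. The mass transference principle~\cite{BV06} states that the limsup of the original intervals
then has infinite $\alpha'$-dimensional Hausdorff measure. For $z$ in this limsup, take
$h=\Lambda_k(x)^{-1/\alpha'}$. Eqs.~(\ref{e:dev}) and~(\ref{e:low}) give
$h-\gamma\ge ch^{1+\alpha'}$ along a sequence $h\to0$. Discarding the countably many periodic points
and letting $\alpha'\to\alpha$ completes the proof. \qed

\medskip
Examples: At almost every location, $\gamma-h$ is $o(h^2|\ln h|(\ln|\ln h|)^{1+\delta})$ for every
$\delta>0$, but is not $O(h^2|\ln h|\ln|\ln h|)$. In particular the $h^2\ln h$ term has no almost sure
coefficient. By Theorem~\ref{t:max}, the large corrections always slow the escape down. The dimension
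in part (b) is the same for all maps.

\section{Epilogue: The Gauss map}\label{s:Gauss}
For the Gauss map $x\mapsto\{1/x\}$, Ref.~\cite{D13} observed from Hensley's work~\cite{H92} that a
hole at zero gives no $h^2\ln h$ term in the escape rate, and raised the question of other locations.
At the (pre-)periodic points, which are the quadratic irrationals, the term is present. We use the
coordinate $\log_2(1+x)$, in which the invariant measure is Lebesgue, and define $e^\gamma$ as the
radius of convergence of $\sum_kP(k)u^k$.

\begin{thm}
Let $T$ be the Gauss map and $z$ a quadratic irrational. Define $n_0$ and $p$ as in
Sec.~\ref{s:frac}, but least among even integers. Then Eq.~(\ref{e:main}) holds with $\mathcal E=0$
for every small nice hole $(z,\phi(\eps))$, and Eq.~(\ref{e:top}) holds.
\end{thm}

{\em Proof:} Eq.~(\ref{e:mix}) holds for this map, and cylinders of rank $k$ have exponentially small
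length~\cite{IK}. In the original coordinate the inverse branches are M\"obius maps with no poles in
the right half plane, so the distortion bound stated before Lemma~\ref{l:green} holds for $|\psi'|$.
Lemma~\ref{l:ren} uses only invariance and ergodicity of the measure.

Some branches now reverse orientation. In $E_k$ we therefore sum over the branches $\psi$ that map a
right neighbourhood of $z$ into $I$, and replace $\psi'$ by whichever of $\pm\psi'$ is positive on the
real axis. These branches belong to consecutive cylinders and include every cylinder contained in $I$.
So the proof of Lemma~\ref{l:green} is unchanged.

Since $n_0$ and $p$ are even, $\kappa$ is increasing and $\Lambda>1$. If $z$ has odd period, the odd
multiples of that period send $H$ to the left of $z$. Hence for $0<k<n$ we still have $G_k=0$ unless
$n_0=0$ and $p$ divides $k$. For a nice hole, $\psi(H)$ is again either inside $H$ or disjoint from
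it, according to the image of a right neighbourhood of $z$. Eq.~(\ref{e:A}) follows, and with it
Step 3 and Eq.~(\ref{e:top}). \qed

\medskip
Nice holes are plentiful: if $\kappa(y)$ corresponds to a rational number, then $\eps=\Lambda^{-J}y$
gives one for all large $J$. At the fixed point $\varphi^{-1}$, where $\varphi=(1+\sqrt5)/2$, small
nice holes have
\[
\gamma=(1-\varphi^{-4})h+\frac{(1-\varphi^{-4})^2}{2\ln\varphi}h^2|\ln h|+O(h^2).
\]
We have not extended Lemma~\ref{l:plat} or Sec.~\ref{s:pos} to the Gauss map. It would be interesting
to know whether its unbounded derivative changes the criterion of Theorem~\ref{t:metric}.

\begin{thebibliography}{99}
\bibitem{APT} E. G. Altmann, J. S. E. Portela and T. T\'el, Leaking chaotic systems,
Rev. Mod. Phys. 85 (2013) 869--918.
\bibitem{BF} S. Baker and M. Farmer, Quantitative recurrence properties for self-conformal sets,
Proc. Amer. Math. Soc. 149 (2021) 1127--1138.
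\bibitem{Ba} V. Baladi, {\em Positive Transfer Operators and Decay of Correlations},
World Scientific, 2000.
\bibitem{BV06} V. Beresnevich and S. Velani, A mass transference principle and the Duffin--Schaeffer
conjecture for Hausdorff measures, Ann. of Math. 164 (2006) 971--992.
\bibitem{BV08} V. Beresnevich and S. Velani, A note on zero-one laws in metrical Diophantine
approximation, Acta Arith. 133 (2008) 363--374.
\bibitem{BCL} C. Bonanno, G. Cristadoro and M. Lenci, Maximal escape rate for shifts,
Discrete Contin. Dyn. Syst. 42 (2022) 6007--6029.
\bibitem{BY} L. A. Bunimovich and A. Yurchenko, Where to place a hole to achieve a maximal escape
rate, Israel J. Math. 182 (2011) 229--252.
\bibitem{CLT} G. Contreras, A. O. Lopes and Ph. Thieullen, Lyapunov minimizing measures for expanding
maps of the circle, Ergodic Theory Dynam. Systems 21 (2001) 1379--1409.
\bibitem{CKD} G. Cristadoro, G. Knight and M. Degli Esposti, Follow the fugitive: an application of
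the method of images to open systems, J. Phys. A 46 (2013) 272001.
\bibitem{De} H. Delange, Sur la fonction sommatoire de la fonction ``somme des chiffres'',
Enseign. Math. 21 (1975) 31--47.
\bibitem{DW} M. F. Demers and P. Wright, Behaviour of the escape rate function in hyperbolic dynamical
systems, Nonlinearity 25 (2012) 2133.
\bibitem{D13} C. P. Dettmann, Open circle maps: Small hole asymptotics, Nonlinearity 26 (2013) 307;
arXiv:1112.5390.
\bibitem{DK} F. Dreher and M. Kesseb\"ohmer, Escape rates for special flows and their higher order
asymptotics, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1605.00467.
\bibitem{FP} A. Ferguson and M. Pollicott, Escape rates for Gibbs measures,
Ergodic Theory Dynam. Systems 32 (2012) 961--988.
\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions,
Proc. Amer. Math. Soc. 16 (1965) 109--114.
\bibitem{FFT} A. C. M. Freitas, J. M. Freitas and M. Todd, Speed of convergence for laws of rare events
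and escape rates, Stochastic Process. Appl. 125 (2015) 1653--1687.
\bibitem{GDA} O. Georgiou, C. P. Dettmann and E. G. Altmann, Faster than expected escape for a class of
fully chaotic maps, Chaos 22 (2012) 043115.
\bibitem{H92} D. Hensley, Continued fraction Cantor sets, Hausdorff dimension, and functional analysis,
J. Number Theory 40 (1992) 336--358.
\bibitem{IK} M. Iosifescu and C. Kraaikamp, {\em Metrical Theory of Continued Fractions}, Kluwer, 2002.
\bibitem{KL} G. Keller and C. Liverani, Rare events, escape rates and quasistationarity: some exact
formulae, J. Stat. Phys. 135 (2009) 519--534.
\bibitem{Kr} K. Krzy\.zewski, Some results on expanding mappings, Ast\'erisque 50 (1977) 205--218.
\bibitem{M} M. Martens, Distortion results and invariant Cantor sets of unimodal maps,
Ergodic Theory Dynam. Systems 14 (1994) 331--349.
\bibitem{S} O. Sarig, Subexponential decay of correlations, Invent. Math. 150 (2002) 629--653.
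\bibitem{U86} M. Urba\'nski, On Hausdorff dimension of invariant sets for expanding maps of a circle,
Ergodic Theory Dynam. Systems 6 (1986) 295--309.
\end{thebibliography}

\end{document}
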